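\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{cor}{section} \numberwithin{theorem}{section}
\numberwithin{lemma}{section} \numberwithin{prop}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[The least common multiple of random sets in short intervals]{The least common multiple of a random set of integers in very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local limit theorem for the logarithm of the least common multiple of a random subset of $\{1,\dots,n\}$, and we determine for which densities in the Gaussian range it holds. For a uniformly chosen subset it is valid in intervals of length $\exp(-(\log n)^{5/2-\eps})$, and the recently obtained zero-free half-plane for $\zeta(s)$ improves this to $\exp(-n^{1/8-\eps})$. With the same input we find the shortest admissible length, up to a factor $1+o(1)$ in the exponent, for densities within $n^{-9/10}$ of $0$ or $1$.
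\end{abstract}
\maketitle

\section{Introduction}
For a finite set $A$ of positive integers put $\psi(A)=\log\lcm\{a:\ a\in A\}$, with $\psi(\emptyset)=0$. When $A=\{1,\dots,n\}$ this is Chebyshev's function $\psi(n)$. Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui \cite{CRSZ} studied $X=\psi(A)$ in the model $B(n,\delta)$, where the integers $1,\dots,n$ belong to $A$ independently with probability $\delta=\delta(n)\in(0,1)$. Their main theorem says that if $\delta n\to\infty$ then, with probability tending to $1$,
\begin{equation}\label{lln}
X\sim\EE(X)\sim n\frac{\delta\log(\delta^{-1})}{1-\delta}.
\end{equation}

For fixed $\delta$, Alsmeyer, Kabluchko and Marynych \cite{AKM} added a strong law and a functional central limit theorem, and Wang, Yang and Zhou \cite{WYZ} obtained large and moderate deviation principles and a law of the iterated logarithm. Central limit theorems for random sets of prescribed size are due to Buraczewski, Iksanov and Marynych \cite{BIM}. These results give asymptotic probabilities only for intervals whose length is at least of the order of the standard deviation, which is $\sqrt{n\log n}$ for fixed $\delta$. Here we treat intervals of length at most $1$, and we ask how short they may be.

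Write $\mu=\EE(X)$, $\sigma^2=V(X)$ and
$$M=\frac{\delta n\log(\delta^{-1})}{\log n}.$$
\emph{We assume throughout that $M\to\infty$.} Equivalently, $\delta n\to\infty$ and $(1-\delta)n/\log n\to\infty$. At both ends of this range the limit law is Poisson rather than Gaussian \cite{AKM}. We shall see that $\sigma^2\asymp M\log^2n$. Given $h=h(n)\in(0,1]$, we say that \emph{the local law holds at scale $h$} if
$$\PP(x<X\le x+h)=\frac{h}{\sigma\sqrt{2\pi}}\left(e^{-(x-\mu)^2/(2\sigma^2)}+o(1)\right)$$
as $n\to\infty$, uniformly in $x\in\mathbb R$.

\begin{theorem}\label{TH1}
Fix $\eps>0$ and let $\exp\left(-(\log n)^{3/2-\eps}\log M\right)\le h\le1$. The local law holds at scale $h$ if and only if
\begin{equation}\label{C}
\delta n\left(\frac{\log\log n}{\log n}\right)^2\to\infty\qquad\text{and}\qquad\frac{(1-\delta)n}{(\log n)^3}\to\infty.
\end{equation}
If \eqref{C} fails, the local law holds at no scale $h\le1$.
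\end{theorem}

The obstruction outside \eqref{C} is that $X$ is not equidistributed modulo $\log n$. For fixed $\delta$ the theorem reaches $h=\exp(-(\log n)^{5/2-\eps})$, and its proof needs only classical facts about primes. We can go much further by using a number $\alpha\in(0,1/2]$ such that
\begin{equation}\label{Z}
\zeta(s)\ne0\quad\text{for }\operatorname{Re}s>1-\alpha.
\end{equation}
By the main theorem of the recent preprint \cite{OA}, \eqref{Z} holds with $\alpha=1/8$. The value $\alpha=1/2$ is the Riemann Hypothesis. The preprint is used only to supply a value of $\alpha$.

\begin{theorem}\label{TH2}
Let $\alpha$ satisfy \eqref{Z} and let $0<\kappa<\alpha$. There are constants $c,C>0$, depending at most on $\alpha$ and $\kappa$, such that under \eqref{C} the local law holds whenever
$$\exp\left(-\min\{cM,n^{\kappa}\}\right)\le h\le1,$$
and fails whenever $h\le\exp(-CM)$.
\end{theorem}

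For $\delta=1/2$ we have $\mu\sim n\log2$ by \eqref{lln}, and $\sigma^2\sim\log(32/27)\,n\log n$ by \cite{AKM}. Taking $\alpha=1/8$ we get a counting form of the estimate $\lcm(A)=2^{n(1+o(1))}$ of \cite{CRSZ}.

\begin{cor}
Fix $\eps>0$ and let $h\to0$ with $h\ge\exp(-n^{1/8-\eps})$. Uniformly in $x\ge1$, the number of sets $A\subset\{1,\dots,n\}$ with $x<\lcm(A)\le x(1+h)$ is
$$\frac{2^nh}{\sigma\sqrt{2\pi}}\left(e^{-(\log x-\mu)^2/(2\sigma^2)}+o(1)\right).$$
\end{cor}

When $M\le n^\kappa$, Theorem \ref{TH2} is optimal apart from the constant in the exponent. In most of that range we can find the constant too. Let $\rho$ be Dickman's function.

\begin{theorem}\label{TH3}
Let $\alpha$ satisfy \eqref{Z}, assume \eqref{C}, and suppose that one of the following holds for some fixed $\kappa>0$.
\begin{itemize}
\item[(a)] $(1-\delta)n\le n^\kappa$ and $\kappa<\alpha$. In this case put $H=\dfrac{(1-\delta)n}{2\log n}$.
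\item[(b)] $\delta n\le n^\kappa$ and $\kappa<\alpha e^{-\alpha}$. In this case put $H=\delta n\left(1-\rho\left(\dfrac{\log n}{\log(\delta n)}\right)\right)$.
\end{itemize}
Then, for each fixed $\eps\in(0,1)$, the local law holds if $e^{-(1-\eps)H}\le h\le1$ and fails if $h\le e^{-(1+\eps)H}$.
\end{theorem}

With $\alpha=1/8$ both cases allow $\kappa=1/10$. For intermediate densities, including $\delta=1/2$, we do not determine the shortest scale. The last section discusses this gap.

The proofs rest on bounds for $\varphi(t)=\EE(e^{itX})$ for $t$ up to about $1/h$. We obtain them by exchanging pairs of primes, chosen in terms of $t$, inside the elements of $A$. This leads to sums of $p^{it}$ over primes. Such sums also govern the local distribution of smooth numbers in the work of Hildebrand and Tenenbaum \cite{HT}, where the Vinogradov--Korobov region produces the exponent $3/2$. The extra factor $\log M$ in Theorem \ref{TH1} comes from a zero-density estimate.

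\section{The Gaussian approximation in $B(n,\delta)$}
We use the notation
$$q=1-\delta,\qquad K=\delta n,\qquad L=\log n,\qquad n_m=\lfloor n/m\rfloor.$$
The letters $p,p'$ denote primes, $[m,l]=\lcm(m,l)$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. We always take $n$ large, and implied constants may depend on fixed parameters. When we distinguish ranges of $\delta$ we tacitly pass to subsequences. Note that $M\ge\delta qn/L$ always, that $M\asymp qn/L$ if $\delta\ge1/2$, and that $M\asymp K$ if $\delta\le n^{-1/3}$.

Let $\xi_a$ be the indicator of $a\in A$, and $I_m$ the indicator that $A$ contains a multiple of $m$. As in \cite{CRSZ},
\begin{equation}\label{cov}
X=\sum_{m\le n}\Lambda(m)I_m,\qquad\Cov(I_m,I_l)=q^{n_m+n_l}\left(q^{-n_{[m,l]}}-1\right).
\end{equation}
The $I_p$ with $p>\sqrt n$ are independent, with variances $v_p=q^{n_p}(1-q^{n_p})$.

\subsection{Variance}
\begin{lemma}\label{weights}
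Fix $0<\eta\le1/2$. Let $\mathcal R$ be the set of $r\in\{1,2,4,8,\dots\}$ with $r\le\min(1/\delta,n^\eta/2)$, and let $b_r=(1-q^r)q^{3r-2}$. Then
$$\sum_{r\in\mathcal R}b_r\frac n{rL}\gg M\qquad\text{and}\qquad\sum_{n^{1-\eta}<p\le n}v_p\asymp M.$$
\end{lemma}
\begin{proof}
If $\delta\ge1/2$, the term $r=1$ gives the first bound. If $\delta<1/2$, then $b_r\gg\delta r$ on $\mathcal R$ and $|\mathcal R|\gg\log(1/\delta)$, which gives it again. The interval $(n/2r,n/r]$ contains $\asymp n/(rL)$ primes. They satisfy $r\le n_p\le2r-1$, so $v_p\ge b_r$, and hence $\sum v_p\gg M$.

For the upper bound use $v_p\le q$ if $\delta\ge1/2$. Otherwise use $v_p\le\min(1,K/p)$, and note that Chebyshev's estimate on dyadic intervals gives
\begin{equation}\label{cheb}
\sum_{\sqrt n<p\le n}\min(1,K/p)\ll\frac KL\log(2/\delta)\ll M\qquad(\delta<1/2).\qedhere
\end{equation}
\end{proof}

We need the central limit theorem for variable $\delta$ as a preliminary. For large $\delta$ we follow the reduction to large primes of \cite{AKM}. For small $\delta$ we use H\'ajek's method of projection. The orthogonal projection of $X-\mu$ on the span of the $\xi_a-\delta$ is
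$$Y=\sum_{a\le n}g(a)(\xi_a-\delta),\qquad g(a)=\sum_{m\mid a}\Lambda(m)q^{n_m-1}\in[0,L],$$
because $\Cov(I_m,\xi_a)$ equals $\delta q^{n_m}$ if $m\mid a$ and vanishes otherwise.

\begin{prop}\label{clt}
We have $\sigma^2\asymp ML^2$, and $(X-\mu)/\sigma$ converges in distribution to a standard normal variable. If $\delta\le n^{-1/3}$, then moreover
\begin{equation}\label{proj}
\EE(X-\mu-Y)^2\ll K\log K.
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $\delta>n^{-1/3}$. Split the sum in \eqref{cov} as $X_1+X_2+X_3$, according to whether $m$ is a prime larger than $\sqrt n$, is at most $\sqrt n$, or is a proper prime power larger than $\sqrt n$. Lemma \ref{weights} gives $V(X_1)\asymp ML^2$. The summands of $X_1$ are independent and bounded by $L$, so Lindeberg's theorem applies to $X_1$. It remains to show that $X_2$ and $X_3$ have variance $o(ML^2)$.

We have $X_2=\psi(\sqrt n)$ outside an event of probability at most $\sqrt n\,e^{-\delta(\sqrt n-1)}$, so $V(X_2)\to0$. There are $O(\sqrt x)$ proper prime powers up to $x$, so $O(n^{3/4})$ integers $a\le n$ are divisible by one that exceeds $\sqrt n$. Since $\Cov(I_m,I_l)\le\delta q\,n_{[m,l]}$ and $\sum_{m\mid a}\Lambda(m)\le L$, we get $V(X_3)\ll\delta qn^{3/4}L^2=o(ML^2)$.

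Now suppose that $\delta\le n^{-1/3}$. By \eqref{cov},
$$\EE(X-\mu-Y)^2=V(X)-V(Y)=\sum_{m,l\le n}\Lambda(m)\Lambda(l)q^{n_m+n_l}\left(\Big(1+\frac\delta q\Big)^{n_{[m,l]}}-1-\frac\delta qn_{[m,l]}\right).$$
We use $(1+x)^N-1-Nx\le(Nx)^2(1+x)^N$, together with $n_{[m,l]}\le(n_m+n_l)/2$ and $q^{n_m}\le2e^{-K/m}$. The sum is then
$$\ll K^2\sum_{m,l}\frac{\Lambda(m)\Lambda(l)}{[m,l]^2}e^{-K/(2m)-K/(2l)}.$$
Two prime powers are coprime unless one divides the other. Also $m^{-2}e^{-K/(2m)}\ll\max(K,m)^{-2}$. Thus the last expression is
$$\ll\Big(K\sum_m\frac{\Lambda(m)}{\max(K,m)^2}\Big)^2+K^2\sum_m\frac{\Lambda(m)\log m}{\max(K,m)^2}\ll K\log K,$$
which proves \eqref{proj}. By Mertens' estimate, $\sum_ag(a)\gg n\sum_{K<m\le n}\Lambda(m)/m\gg nL$. Hence $V(Y)=\delta q\sum_ag(a)^2\asymp KL^2$ by the Cauchy--Schwarz inequality. Lindeberg's theorem applies to $Y$, and the error \eqref{proj} is $o(KL^2)$.
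\end{proof}

\subsection{From intervals to frequencies}
The first part of the next lemma is the usual smoothing argument, as in Stone \cite{St}.

\begin{lemma}\label{smooth}
Let $0<h\le1$.
\begin{itemize}
\item[(i)] The local law holds at scale $h$ if, for every fixed $B\ge1$,
$$\lim_{R\to\infty}\limsup_{n\to\infty}\ \sigma\int_{R/\sigma}^{B/h}|\varphi(t)|\,dt=0.$$
\item[(ii)] If the local law holds at scale $h$, and $t=t(n)$ satisfies $\sigma t\to\infty$ and $ht\to0$, then $\varphi(t)\to0$.
\item[(iii)] The local law fails at scale $h$ if $h\le\max_x\PP(X=x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$ be the standard normal density.

(i) Given $\eta>0$, there are continuous integrable functions $\chi_-\le\mathbf 1_{(0,1]}\le\chi_+$ with $\int(\chi_+-\chi_-)\le\eta$ whose Fourier transforms $\widehat\chi(s)=\int\chi(v)e^{-isv}dv$ vanish outside some interval $[-B,B]$. Selberg's functions will do \cite[Ch.~1]{Mo}. For $\chi=\chi_\pm$,
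$$\frac\sigma h\,\EE\,\chi\Big(\frac{X-x}h\Big)=\frac\sigma{2\pi}\int_{|t|\le B/h}\widehat\chi(ht)e^{-itx}\varphi(t)\,dt.$$
By Proposition \ref{clt}, and since $h/\sigma\to0$, the range $|t|\le R/\sigma$ contributes
$$\frac{\widehat\chi(0)}{2\pi}\int_{-R}^Re^{-is(x-\mu)/\sigma-s^2/2}\,ds+o(1)$$
uniformly in $x$. Letting $R\to\infty$ and using the hypothesis, the whole expression is $\widehat\chi(0)f((x-\mu)/\sigma)+o(1)$. Finally let $\eta\to0$.

(ii) Fix $R$ and cover $[\mu-R\sigma,\mu+R\sigma]$ by consecutive intervals of length $h$. On each of them $e^{itx}$ varies by $o(1)$. The local law and Chebyshev's inequality give
$$|\varphi(t)|\le\Big|\int_{-R}^Re^{it\sigma s}f(s)\,ds\Big|+R^{-2}+o(1).$$
The integral tends to $0$ by the Riemann--Lebesgue lemma, and $R$ is arbitrary.

(iii) Some interval of length $h$ has probability at least $h$, whereas $\sigma\to\infty$.
\end{proof}

\section{The range of densities. Proof of Theorem \ref{TH1}}
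We shall repeatedly use that a variable $U\in\{0,1\}$ of variance $v$ satisfies
\begin{equation}\label{bern}
|\EE(e^{ixU})|^2=1-2v(1-\cos x)\le e^{-2v(1-\cos x)}.
\end{equation}

\subsection{Necessity}
Suppose that \eqref{C} fails and put $t=2\pi/L$. Then $\sigma t\asymp\sqrt M\to\infty$ and $ht\to0$. By Lemma \ref{smooth}(ii) it is enough to show that $|\varphi(t)|\gg1$ along a subsequence. We may assume that $qn\ll L^3$ or that $K\ll(L/\log L)^2$.

In the first case, outside an event of probability $O(nq^2+q\sqrt n)=o(1)$, we have $I_m=1$ for every prime power $m\le n$ other than the primes in $(n/2,n]$. Since $tL=2\pi$,
$$|\varphi(t)|^2=\prod_{n/2<p\le n}\Big(1-2\delta q\big(1-\cos(t\log(n/p))\big)\Big)+o(1)\ge e^{-O(qn/L^3)}+o(1)\gg1.$$

In the second case $t^2K\log K\to0$, so $|\varphi(t)|=|\EE(e^{itY})|+o(1)$ by \eqref{proj}. We have
$$0\le L-g(a)\le\log(n/a)+\sum_{m\mid a}\Lambda(m)\min(1,K/m).$$
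Squaring, and separating coprime pairs of prime powers as before, we obtain
$$\frac1n\sum_{a\le n}(L-g(a))^2\ll1+\Big(\sum_m\frac{\Lambda(m)}m\min\Big(1,\frac Km\Big)\Big)^2+\sum_m\frac{\Lambda(m)\log m}m\min\Big(1,\frac Km\Big)\ll\log^2K.$$
Therefore
$$|\EE(e^{itY})|^2=\prod_{a\le n}\Big(1-2\delta q\big(1-\cos(t(L-g(a)))\big)\Big)\ge e^{-O(K\log^2K/L^2)}\gg1.$$

From now on we assume \eqref{C}. It implies
\begin{equation}\label{Mlarge}
M\ge L^{1.9}\qquad\text{and}\qquad\sigma\le M^2.
\end{equation}

\subsection{Exchanging primes}
Conditioning on everything except a family of disjoint swaps is a familiar device in anti-concentration problems. We need a version adapted to the least common multiple.

A \emph{link} is a triple $e=(p,p',\mathcal C)$, where $p\ne p'$ and $\mathcal C$ is a set of positive integers $m\le n/\max(p,p')$ whose prime factors are all smaller than $\min(p,p')$. Put $F_e=p\,\mathcal C\cup p'\mathcal C$. Consider a family of links in which no prime occurs twice as $p$ or $p'$. The sets $F_e$ are then disjoint, because the largest prime factor of an element of $F_e$ is $p$ or $p'$.

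We call $e$ \emph{occupied} if $A$ meets exactly one of $p\,\mathcal C$ and $p'\mathcal C$. We call $e$ \emph{free} if it is occupied and no element of $A\setminus F_e$ is divisible by $p$ or $p'$.

\begin{lemma}\label{swap}
For any such family and any real $t$,
$$|\varphi(t)|\le\EE\prod_{e\text{ free}}\frac{|p^{it}+p'^{\,it}|}2.$$
\end{lemma}
\begin{proof}
Let $\tau_e$ be the permutation of $\{1,\dots,n\}$ that exchanges $mp$ and $mp'$ for every $m\in\mathcal C$. These involutions commute and preserve the law of $A$. The map $\tau_e$ does not change the exponent of any prime other than $p,p'$ in any element. It follows that it does not change the set of free links.

Condition on the set of free links being $\mathcal S$. Then $\lcm(A)=N\prod_{e\in\mathcal S}p_e$, where $p_e$ is one of the two primes of $e$ and $N$ is coprime to all the primes of the links in $\mathcal S$. For $e\in\mathcal S$, the map $\tau_e$ replaces $p_e$ by the other prime of $e$ and leaves the remaining factors unchanged. Averaging $\lcm(A)^{it}$ over the group generated by these maps gives $N^{it}\prod_{e\in\mathcal S}(p^{it}+p'^{\,it})/2$.
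\end{proof}

Define
\begin{equation}\label{Delta}
\Delta_y(t)=1-\Big|\avg_{y/2<p\le y}p^{it}\Big|=\frac12\min_{|\omega|=1}\ \avg_{y/2<p\le y}|p^{it}-\omega|^2.
\end{equation}

\begin{prop}\label{decay}
Fix $0<\eta\le1/2$. There is $c_\eta>0$ such that, for all real $t$,
$$|\varphi(t)|\le\exp\Big(-c_\eta M\min_{n^{1-\eta}\le y\le n}\Delta_y(t)\Big).$$
\end{prop}
\begin{proof}
Take $r\in\mathcal R$ as in Lemma \ref{weights} and put $y=n/r$. The mean of $|p^{it}-p'^{\,it}|^2$ over pairs of distinct primes in $(y/2,y]$ is at least $2(1-|\avg p^{it}|^2)\ge2\Delta_y(t)$. By averaging over all maximal matchings of these primes, we find one with
$$\sum_{\{p,p'\}}|p^{it}-p'^{\,it}|^2\gg\frac n{rL}\Delta_y(t).$$
Turn each pair into a link with $\mathcal C=\{1,\dots,r\}$, and do this for every $r\in\mathcal R$.

All the primes used exceed $\sqrt n$, so their sets of multiples up to $n$ are disjoint and the links are free independently. A link is free with probability $2(1-q^r)q^{n_p+n_{p'}-r}\ge b_r$. Since $1-|p^{it}+p'^{\,it}|/2\ge|p^{it}-p'^{\,it}|^2/8$, Lemma \ref{swap} gives
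$$|\varphi(t)|\le\exp\Big(-\frac18\sum_{r\in\mathcal R}b_r\sum_{\{p,p'\}}|p^{it}-p'^{\,it}|^2\Big).$$
Now apply Lemma \ref{weights}.
\end{proof}

\subsection{Small frequencies}
Here we must control the peaks of $|\varphi|$ near the multiples of $2\pi/L$.

\begin{lemma}\label{groups}
Let $w>0$, $y_i\in[L-w,L]$ and $v_i\ge0$. Suppose that there are two sets of indices, each with $\sum v_i\gg M$, such that $|y_i-y_j|\ge w/3$ whenever $i$ is in the first and $j$ is in the second. Then for $0\le t\le1/w$,
\begin{equation}\label{peaks}
\sum_iv_i(1-\cos(ty_i))\gg M\left(\|tL/2\pi\|^2+w^2t^2\right).
\end{equation}
\end{lemma}
\begin{proof}
The left side is at least $8\Sigma$, where $\Sigma=\sum v_i\|ty_i/2\pi\|^2$. For $i,j$ as in the statement, $\|ty_i/2\pi\|+\|ty_j/2\pi\|\ge tw/(6\pi)$. So $\|ty_i/2\pi\|\ge tw/(12\pi)$ throughout one of the two sets, and $\Sigma\gg Mw^2t^2$. Also $\|tL/2\pi\|^2\le2\|ty_i/2\pi\|^2+w^2t^2$ for each $i$. Averaging this with weights $v_i$ gives $\|tL/2\pi\|^2\ll\Sigma/M+w^2t^2\ll\Sigma/M$.
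\end{proof}

\begin{prop}\label{small}
Assume \eqref{C}. The local law holds at scale $h\le1$ provided that, for every fixed $B\ge1$,
\begin{equation}\label{goal}
\sigma\int_1^{B/h}|\varphi(t)|\,dt\to0.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{smooth}(i) we need only consider $R/\sigma\le t\le1$. A positive proportion of the pairs of primes in $(y/2,y]$ have ratio in $[3/2,2]$, so $\Delta_y(t)\gg t^2$ for $t\le1$. By Proposition \ref{decay} and \eqref{Mlarge}, the range $M^{-1/3}\le t\le1$ is negligible.

Let $0\le t\le M^{-1/3}$. Put $w=\log(4\sqrt K)$ if $K<n^{1/100}$, and $w=\log2$ otherwise. Then $t\le1/w$, and \eqref{C} implies
\begin{equation}\label{Mw}
Mw^2/L^2\to\infty.
\end{equation}
We claim that, outside an event of probability $O(M^{-8})$, we can write $X=X'+\sum y_iU_i$, where $X'$ and the variables $U_i\in\{0,1\}$ are mutually independent, and the numbers $y_i$ and $v_i=V(U_i)$ satisfy \eqref{peaks}. There are three cases.

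(i) $\delta\ge1/2$. Take the variables $\xi_p$ with $n/2<p\le n$, and $y_p=\log p$. No exceptional event is needed, as these primes have no other multiples up to $n$. Lemma \ref{groups} applies with the primes in $(0.5n,0.6n]$ and those in $(0.9n,n]$.

(ii) $\delta<1/2$ and $K\ge n^{1/100}$. Let $\eta=1/200$, and let $F$ be the set of $a\le n$ with a prime factor larger than $n^{1-\eta}$. By Mertens' estimate each $s\le n^\eta$ has at least $n/(2s)$ multiples in $[1,n]\setminus F$. Hence all such $s$ divide $\lcm(A\setminus F)$, outside an event of probability at most $n\exp(-n^{1/200}/2)$. In that case
$$X=\psi(A\setminus F)+\sum_{n^{1-\eta}<p\le n}I_p\log p.$$
Here $tL\to0$, so Lemma \ref{weights} gives $\sum v_p(1-\cos(t\log p))\gg ML^2t^2$, which implies \eqref{peaks}.

(iii) $K<n^{1/100}$. Let $z=K^{10}$. Let $F$ be the set of products $a=sb\in(n/4,n]$, where $s\le\sqrt K$ and $b=b(a)$ has no prime factor up to $z$. This factorization is unique. Outside an event of probability
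$$\ll\sqrt Ke^{-\sqrt K/4}+\sum_{p>z}K^2/p^2\ll M^{-8},$$
every $s\le\sqrt K$ divides an element of $A\cap[1,n/4]$, and no two elements of $A$ share a prime factor larger than $z$. In that case
$$X=\psi(A\setminus F)+\sum_{a\in F}\xi_a\log b(a),\qquad\log b(a)\in[L-w,L].$$
For $x\ge z$, the number of integers up to $x$ with no prime factor up to $z$ is
$$\frac{x\,\omega(\log x/\log z)-z}{\log z}+O\Big(\frac x{\log^2z}\Big),$$
where Buchstab's function satisfies $1/2\le\omega\le1$ \cite[Ch.~III.6]{Te}. So each $s$ accounts for $\asymp n/(s\log K)$ elements of $F$. Lemma \ref{groups} applies with the elements having $s\le K^{1/8}$ and those having $s>K^{3/8}$.

This proves the claim. By \eqref{bern} there is $c'>0$ such that
$$|\varphi(t)|\le\exp\left(-c'M(\|tL/2\pi\|^2+w^2t^2)\right)+O(M^{-8}).$$
The error term is negligible by \eqref{Mlarge}. Recall that $\sigma^2\asymp ML^2$. The integral of the main term over $[R/\sigma,\pi/L]$, multiplied by $\sigma$, is $O(e^{-c''R^2})$ for some $c''>0$. For $j\ge1$, its integral over $|t-2\pi j/L|\le\pi/L$, multiplied by $\sigma$, is $O(\exp(-c'Mw^2j^2/L^2))$. The sum over $j$ tends to $0$ by \eqref{Mw}.
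\end{proof}

\subsection{Large frequencies}
Write $\beta+i\gamma$ for the nontrivial zeros of $\zeta$. Let $W$ be a fixed smooth function supported in $[1/2,1]$. Its Mellin transform $\widetilde W(s)=\int W(v)v^{s-1}dv$ is $O((1+|s|)^{-3})$ for $0\le\operatorname{Re}s\le1$. The smoothed explicit formula \cite[Ch.~5]{IK} states that, for $y\ge4$ and real $t$,
$$\sum_m\Lambda(m)m^{it}W(m/y)=y^{1+it}\widetilde W(1+it)-\sum_{\beta+i\gamma}y^{\beta+i(\gamma+t)}\widetilde W(\beta+i(\gamma+t))+O(1).$$
We discard the proper prime powers, replace $\log p$ by $\log y$, and use the symmetry $\gamma\mapsto-\gamma$. This gives
\begin{equation}\label{explicit}
\frac{\log y}y\sum_pp^{it}W(p/y)=y^{it}\widetilde W(1+it)+O\Big(\sum_{\beta+i\gamma}\frac{y^{\beta-1}}{(1+|\gamma-t|)^3}+\frac1{\log y}\Big).
\end{equation}
We also recall the standard bound
\begin{equation}\label{zerosum}
\sum_{\beta+i\gamma}(1+|\gamma-t|)^{-2}\ll\log(|t|+2).
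\end{equation}

\begin{lemma}\label{detect}
There are absolute constants $c_0,C_0>0$ with the following property. If $y$ is large, $T\ge3$, $1\le t\le T$ and $\Delta_y(t)\le c_0$, then $\zeta$ has a zero with
$$y^{1-\beta}\le C_0\log T\qquad\text{and}\qquad|\gamma-t|\le C_0\log T.$$
\end{lemma}
\begin{proof}
Fix $W\ge0$ with $\int W=1$. By \eqref{Delta}, the Cauchy--Schwarz inequality and the Prime Number Theorem, the left side of \eqref{explicit} has modulus $1+O(\sqrt{c_0})+o(1)$. On the other hand $\sup_{t\ge1}|\widetilde W(1+it)|<1$. So if $c_0$ is small, the sum over zeros in \eqref{explicit} is $\gg1$. By \eqref{zerosum}, the zeros violating either of the stated inequalities contribute $O(1/C_0)$ to that sum. Take $C_0$ large.
\end{proof}

We need two classical results, both stated in \cite[\S1]{Fo}. For large $T$, the zeros with $|\gamma|\le T$ satisfy the Vinogradov--Korobov bound
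\begin{equation}\label{VK}
1-\beta\gg(\log T)^{-2/3}(\log\log T)^{-1/3},
\end{equation}
and for $0\le\lambda\le1/10$ the number of them with $\beta\ge1-\lambda$ is
\begin{equation}\label{density}
\ll T^{58.05\lambda^{3/2}}\log^{15}T.
\end{equation}
As in Hal\'asz's method \cite{Ha}, we exploit the fact that small multiples of a bad frequency are also bad.

To finish the proof of Theorem \ref{TH1} we may assume that $\eps\le1/2$. Put $T=\exp(2L^{3/2-\eps}\log M)$ and $J=\lfloor M^{1/20}\rfloor$, so that $B/h\le T$ and $J\le T$. We claim that
\begin{equation}\label{spread}
\Delta_y(t)>c_0/J^2\qquad(1\le t\le T,\ \sqrt n\le y\le n).
\end{equation}

Suppose that this fails for some $t$ and $y$. Since $|p^{ijt}-\omega^j|\le j|p^{it}-\omega|$, \eqref{Delta} gives $\Delta_y(jt)\le j^2\Delta_y(t)\le c_0$ for $1\le j\le J$. For each such $j$, Lemma \ref{detect} with $T^2$ in place of $T$ provides a zero with
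$$1-\beta\le\lambda:=7\log L/L,\qquad|\gamma-jt|\le2C_0\log T.$$
These zeros have $|\gamma|\le T^3$. The existence of one of them and \eqref{VK} force $\log T\gg L^{3/2}/(\log L)^2$. Thus $\log M\gg L^\eps/(\log L)^2$, and in particular $\log L=o(\log M)$.

Since $t\ge1$, a given zero serves only $O(\log T)$ values of $j$. So \eqref{density} gives $J\ll T^{175\lambda^{3/2}}\log^{16}T$, that is,
$$\log J\ll L^{-\eps}(\log L)^{3/2}\log M+\log L=o(\log M).$$
This contradicts the definition of $J$ and proves \eqref{spread}.

By Proposition \ref{decay}, $|\varphi(t)|\le\exp(-c_0c_{1/2}M^{9/10})$ for $1\le t\le T$. By \eqref{Mlarge}, $\log(\sigma T)\ll M^{4/5}$. Hence \eqref{goal} holds, and Theorem \ref{TH1} is proved.

\section{Exponentially short intervals. Proof of Theorem \ref{TH2}}
Choose $\eta\in(0,1/2]$ with $(1-\eta)\alpha>\kappa$. If $y\ge n^{1-\eta}$, then by \eqref{Z} every zero satisfies $y^{1-\beta}\ge n^{(1-\eta)\alpha}>2C_0n^\kappa$. Lemma \ref{detect} shows that $\Delta_y(t)>c_0$ for $1\le t\le\exp(2n^\kappa)$. With $c=c_0c_\eta/2$, Proposition \ref{decay} gives
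\begin{equation}\label{expdecay}
|\varphi(t)|\le e^{-2cM}\qquad(1\le t\le\exp(2n^\kappa)).
\end{equation}
For $h$ as in the first assertion of the theorem, the left side of \eqref{goal} is at most $B\sigma e^{-cM}$, which tends to $0$.

The second assertion follows from Lemma \ref{smooth}(iii) and the next estimate.

\begin{lemma}
There is an absolute constant $C$ such that $\max_x\PP(X=x)\ge e^{-CM}$.
\end{lemma}
\begin{proof}
If $\delta\ge1/2$, then $A$ contains every prime power up to $n$ with probability $\delta^{O(n/L)}=e^{-O(M)}$, and in that case $X=\psi(n)$. If $\delta\le n^{-1/3}$, then $\PP(A=\emptyset)=q^n=e^{-O(M)}$.

In the remaining range $K>n^{2/3}$. By \eqref{cheb}, only $O(M/\delta)$ integers up to $n$ have a prime factor larger than $K$. The set $A$ avoids them all with probability $e^{-O(M)}$. On this event $\lcm(A)$ takes at most $(2L)^{\sqrt n}2^{\pi(K)}=e^{O(M)}$ values, and one of them has probability $e^{-O(M)}$.
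\end{proof}

\section{The sharp threshold. Proof of Theorem \ref{TH3}}
In both cases $H\asymp M$, so $\sigma=e^{o(H)}$. Put $T=Be^{(1-\eps)H}$ with $B$ fixed. By \eqref{expdecay}, any fixed range $1\le t\le t_0$ is negligible in \eqref{goal}. In view of Proposition \ref{small} and Lemma \ref{smooth}(iii), it is enough to prove that
\begin{equation}\label{two}
\sigma\int_{t_0}^T|\varphi(t)|\,dt\to0\quad\text{for some fixed }t_0,\qquad\max_x\PP(X=x)\ge e^{-(1+o(1))H}.
\end{equation}

\begin{lemma}\label{equi}
Fix $1/2\le\lambda<1$, $0<\theta<\alpha$ and $D\ge1$. There is $t_0\ge1$ such that, for large $y$ and $t_0\le t\le\exp(y^\theta)$,
$$\Big|\avg_{\lambda y<p\le y}p^{it}\Big|\le1/D.$$
\end{lemma}
\begin{proof}
Choose a smooth $W$ with $0\le W\le\mathbf 1_{[\lambda,1]}$ and $\int W\ge(1-\lambda)(1-1/(3D))$. By the Prime Number Theorem, inserting the weight $W(p/y)$ changes the average by at most $1/(2D)$. By \eqref{explicit}, \eqref{zerosum} and \eqref{Z}, the weighted average is $O(1/t+y^{\theta-\alpha}+1/\log y)$.
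\end{proof}

\subsection{Dense sets}
In case (a), $X$ is the sum of $\sum_{n/2<p\le n}\xi_p\log p$ and an independent variable. We have $T\le\exp(n^\kappa)$ and $\delta\to1$. So \eqref{bern} and Lemma \ref{equi}, with $D=4/\eps$, give
$$|\varphi(t)|\le\exp\Big(-\delta q\sum_{n/2<p\le n}(1-\cos(t\log p))\Big)\le e^{-(1-\eps/2)H}\qquad(t_0\le t\le T).$$
This proves the first part of \eqref{two}.

The events $I_m=1$ are increasing, hence positively correlated by Harris' inequality. Thus $\PP(X=\psi(n))\ge\prod(1-q^{n_m})$, the product being over the prime powers $m\le n$. There are $(1+o(1))n/(2L)$ factors equal to $1-q$, and the other $O(n/L)$ factors are at least $1-q^2$. The product is therefore $e^{-(1+o(1))H}$.

\subsection{Sparse sets}
In case (b) put $u=L/\log K\ge1/\kappa$, so that $H=K(1-\rho(u))$. Let $\Psi(n,y)$ count the integers up to $n$ with no prime factor larger than $y$. We use the following facts \cite[Ch.~III.5]{Te}:
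$$\Psi(n,y)=n\rho(L/\log y)+O(n/\log y)\qquad(2\le y\le n),$$
the function $\rho$ is positive and non-increasing, $\rho=1$ on $[0,1]$, $\rho(s)=1-\log s$ on $[1,2]$, and for $s>1$ we have $s\rho'(s)=-\rho(s-1)$ and $\rho(s)\le1/s$.

We begin with the second part of \eqref{two}. We may assume that $u\to\infty$ or that $u$ is bounded. If $u\to\infty$, then $\PP(A=\emptyset)=e^{-(1+o(1))H}$. If $u$ is bounded, then with probability $q^{n-\Psi(n,K)}=e^{-(1+o(1))H}$ no element of $A$ has a prime factor larger than $K$. On this event $\lcm(A)$ takes at most $(2L)^{\sqrt K}(2u+1)^{\pi(K)}=e^{o(K)}$ values, and the bound follows.

For the first part of \eqref{two}, fix $\theta<\alpha$ with $\kappa\le\theta e^{-\theta}$. The restriction on $\kappa$ comes from the next inequality.

\begin{lemma}\label{dickman}
For $\theta u\le s\le u$ we have $1-\rho(s)\ge\theta$ and $\dfrac su(1-\rho(u))\le1-\rho(s)$.
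\end{lemma}
\begin{proof}
We have $s\ge\theta/\kappa\ge e^\theta$ and $1<e^\theta<2$, so $1-\rho(s)\ge1-\rho(e^\theta)=\theta$. Put $G(s)=(1-\rho(s))/s$. The function $s^2G'(s)=\rho(s-1)+\rho(s)-1$ is non-increasing, so the minimum of $G$ on $[\theta u,u]$ is attained at an endpoint. Finally $G(\theta u)\ge1/u\ge G(u)$.
\end{proof}

Put $\eta=\eps\theta/10$, $z=\max(K^{1+\eta},n^\eta)$ and $y_j=n(1+\eta)^{-j}$. Let $j_0=O(L)$ be the largest index with $y_{j_0}\ge z$, and write $s_j=L/\log y_j$. For $0\le j<j_0$, the \emph{block} $\mathcal B_j$ is the set of primes in $(y_{j+1},y_j]$. It has $\asymp y_j/L$ elements.

A block is \emph{good} for $t$ if a proportion at least $1-\eta$ of its primes can be arranged in disjoint pairs with $|p^{it}+p'^{\,it}|\le2\eta$. Otherwise it is \emph{bad}. There is an integer $D=D(\eta)$ such that $\mathcal B_j$ is good whenever
\begin{equation}\label{weyl}
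\Big|\avg_{p\in\mathcal B_j}p^{idt}\Big|\le1/D\qquad(d=1,\dots,D).
\end{equation}
Indeed, cut the unit circle into a fixed even number of equal arcs of length at most $2\eta$. By the Erd\H os--Tur\'an inequality \cite[Ch.~1]{Mo}, \eqref{weyl} implies that the points $p^{it}$ have discrepancy $O(\log D/D)$. For large $D$ each arc then receives at least $1-\eta$ times its share of them, and we pair points from opposite arcs.

Let $j(t)$ be the least index of a bad block, or $j_0$ if there is none.

\begin{prop}\label{good}
If $j(t)=j$, then $|\varphi(t)|\le\exp\left(-K(1-\rho(s_j)-7\eta)\right)$.
\end{prop}
\begin{proof}
For each $l<j$, turn the pairs of the good block $\mathcal B_l$ into links, using the set $\mathcal C_l$ of all $m\le n/y_l$ with no prime factor larger than $y_{l+1}$. Let $F$ be the union of the resulting sets $F_e$.

Consider all products $pm$ with $l<j$, $p\in\mathcal B_l$ and $m\in\mathcal C_l$. They include every $a\le n/(1+\eta)$ with a prime factor larger than $y_j$, unless $a$ is divisible by a product of two (possibly equal) primes of one block. The exceptions number at most $n\sum_l(\sum_{p\in\mathcal B_l}1/p)^2\ll n/L$. Hence
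$$|F|\ge(1-\eta)\Big(\frac n{1+\eta}-\Psi(n,y_j)-O(n/L)\Big)\ge n(1-\rho(s_j)-3\eta).$$
The links are occupied independently. Since $\delta|\mathcal C_l|\le K/z\le K^{-\eta}$, a link $e$ from $\mathcal B_l$ is occupied with probability $2q^{|\mathcal C_l|}(1-q^{|\mathcal C_l|})=(1+o(1))\delta|F_e|$. So the number $N$ of occupied links satisfies
\begin{equation}\label{occ}
\EE(\eta^N)\le e^{-(1-\eta)\EE(N)}\le\exp\left(-K(1-\rho(s_j)-5\eta)\right).
\end{equation}

Let $Z$ be the number of links that are occupied but not free, and put $\nu=\eta/\log(1/\eta)$. Call a pair of distinct integers up to $n$ a \emph{collision} if there is a link such that each of them is divisible by one of its two primes. There are $\ll\sum_{p>z}n^2/p^2\ll n^2/z$ collisions.

Each link counted by $Z$ gives a collision contained in $A$. An integer up to $n$ is divisible by primes of at most $1/\eta$ links. So if $Z>\nu K$, a greedy choice gives $k=\lceil\eta\nu K/2\rceil$ pairwise disjoint collisions in $A$. By the union bound,
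$$\PP(Z>\nu K)\le\frac{\left(O(K^2/z)\right)^k}{k!}\le\left(O(K^{-\eta})\right)^k\le e^{-2K}.$$
Lemma \ref{swap} now gives $|\varphi(t)|\le\EE(\eta^{N-Z})\le e^{-2K}+e^{\eta K}\EE(\eta^N)$, and \eqref{occ} completes the proof.
\end{proof}

We cannot rule out bad blocks of small primes, but they occur for few values of $t$.

\begin{lemma}\label{measure}
For $j<j_0$, the set of $t\in[0,T]$ for which $\mathcal B_j$ is bad has measure at most $T^{s_j/u}e^{o(K)}$, uniformly in $j$.
\end{lemma}
\begin{proof}
Write $y=y_j$, $N=|\mathcal B_j|$, $S(t)=\sum_{p\in\mathcal B_j}p^{it}$ and $k=\lceil\log(DT)/\log y\rceil$. The Dirichlet polynomial $S^k$ is supported on integers up to $y^k$, and the squares of its coefficients sum to at most $k!N^k$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives
$$\int_0^{DT}|S(t)|^{2k}dt\ll(DT+y^k)k!N^k\ll(kyN)^k.$$
Hence the set of $t\le T$ violating \eqref{weyl} has measure $\ll(D^2ky/N)^k$. Now $y/N\ll L$, and $kL\ll K$ because $\log y\ge\eta L$ and $K\ge L$. So the measure is
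$$\ll(O(K))^k=T^{\log K/\log y}e^{o(K)},$$
and $\log K/\log y=s_j/u$.
\end{proof}

Take $t_0$ from Lemma \ref{equi} with $\lambda=1/(1+\eta)$, and split $[t_0,T]$ according to the value of $j(t)$.

Suppose that $j(t)=j<j_0$ for some $t$ in this interval. Then $y_j\le K^{1/\theta}$, for otherwise $DT\le e^K\le\exp(y_j^\theta)$ and Lemma \ref{equi} would give \eqref{weyl}. Also $y_j\ge K$, so $\theta u\le s_j\le u$. By Proposition \ref{good} and Lemmas \ref{measure} and \ref{dickman}, the contribution of this $j$ to $\int|\varphi|$ is at most
$$\exp\Big((1-\eps)\frac{s_j}u(1-\rho(u))K-(1-\rho(s_j)-7\eta)K+o(K)\Big)\le e^{-(\eps\theta-7\eta-o(1))K}.$$

For the last index we have $s_{j_0}=\min(u/(1+\eta),1/\eta)+o(1)$. The bounds $|\rho'(s)|\le1/s$ and $\rho(s)\le1/s$ give $\rho(s_{j_0})\le\rho(u)+\eta+o(1)$. The corresponding contribution is at most
$$Te^{-(1-\rho(u)-8\eta-o(1))K}\le e^{-(\eps\theta-8\eta-o(1))K}.$$
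Since $\eps\theta=10\eta$ and $\sigma(j_0+1)=e^{o(K)}$, the first part of \eqref{two} follows. This proves Theorem \ref{TH3}.

\section{The intermediate densities}
Theorem \ref{TH2} suggests that the atoms of $X$ are the only obstruction at small scales.

\begin{conj}
There is an absolute constant $c>0$ such that, under \eqref{C}, the local law holds for $e^{-cM}\le h\le1$.
\end{conj}

We have proved this for $M\le n^\kappa$, where $\kappa<\alpha$ is fixed and $c$ may depend on it. For $\delta=1/2$ the conjecture predicts the scale $\exp(-c'n/\log n)$, whereas Theorem \ref{TH2} gives only $\exp(-n^{1/2-\eps})$ even with $\alpha=1/2$.

Further progress requires information on simultaneous approximation to the logarithms of the primes. Indeed, let $\delta=1/2$ and suppose that some $t\ge1$ satisfies $\|t\log p/2\pi\|\le n^{-1/2}$ for all $p\le n$. Reduce each $t\log p$ modulo $2\pi$ in the expansion of $tX$ given by \eqref{cov}. The primes larger than $\sqrt n$ then contribute a variable of variance $O(1/L)$, and the other $O(\sqrt n/L)$ prime powers contribute $O(1/L)$. Thus $|\varphi(t)|\to1$, and by Lemma \ref{smooth}(ii) the local law fails for $h=o(1/t)$. We do not know how to exclude such $t$ in the range $n^{1/2+\eps}\le\log t\le n^{1-\eps}$, even under the Riemann Hypothesis.

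\begin{thebibliography}{99}
\bibitem{AKM} G. Alsmeyer, Z. Kabluchko and A. Marynych, \emph{Limit theorems for the least common multiple of a random set of integers}, Trans. Amer. Math. Soc. 372 (2019), 4585--4603.
\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych, \emph{A Brownian weak limit for the least common multiple of a random $m$-tuple of integers}, arXiv:2004.05643.
\bibitem{CRSZ} J. Cilleruelo, J. Ru\'e, P. \v Sarka and A. Zumalac\'arregui, \emph{The least common multiple of random sets of positive integers}, J. Number Theory 144 (2014), 92--104; arXiv:1112.3013.
\bibitem{Fo} K. Ford, \emph{Vinogradov's integral and bounds for the Riemann zeta function}, Proc. London Math. Soc. 85 (2002), 565--633.
\bibitem{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.
\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.
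\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
\bibitem{OA} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\operatorname{Re}s>7/8$}, preprint, 30 September 2026, github.com/openai/math.
\bibitem{St} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.
\bibitem{Te} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.
\bibitem{WYZ} S. Wang, G. Yang and W. Zhou, \emph{Functional limit theorems for random least common multiples}, arXiv:2607.08129.
\end{thebibliography}

\end{document}
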